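\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\DL}{DL}
\newcommand\cO{\mathcal O}
\newcommand\A{\mathbb A}
\newcommand\J{\mathbb J}
\newcommand\Z{\mathbb Z}
\newcommand\tW{\tilde W}
\newcommand\tS{\tilde S}
\newcommand\SW{{^S\tilde W}}
\newcommand\SAdm{{^S\mathrm{Adm}}}
\newcommand\vp{\varpi}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Stratification of the Supersingular Locus for $\GU(2,n-2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
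\maketitle

\begin{abstract}
Shimada showed that the perfection of the supersingular locus of the $\GU(2,n-2)$ Shimura variety at an inert prime is stratified by iterated $\A^1$-bundles over Deligne-Lusztig varieties.
We give a short proof of this theorem, including the list of non-empty Ekedahl-Oort strata.
We arrange the strata in chains along which a single reduction step applies, and we detect the empty ones by linear algebra.
\end{abstract}

\section{Introduction}
Explicit descriptions of supersingular loci are a basic tool in the arithmetic of unitary Shimura varieties, for instance in the Kudla-Rapoport program \cite{KR11}.
At an inert prime, these loci are built from classical Deligne-Lusztig varieties when the signature is $(1,n-1)$, by Vollaard-Wedhorn \cite{VW11}, or $(2,2)$, by Howard-Pappas \cite{HP14}.
Both cases are fully Hodge-Newton decomposable in the sense of G\"ortz-He-Nie \cite{GHN19}.
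The signature $(2,n-2)$ with $n\geq5$ lies outside this class, and also outside the larger class of depth less than $2$ treated by Schremmer-Viehmann \cite{SV25}.
Here the irreducible components were described by Fox-Imai \cite{FI21} and Fox-Howard-Imai \cite{FHI23}, and a stratification of the whole locus was found by Shimada \cite{Shimada}.
Our aim is a simpler proof of Shimada's theorem.
By the Rapoport-Zink uniformization, it is a statement about the following affine Deligne-Lusztig variety.

Fix a non-archimedean local field $F$ with uniformizer $\vp$.
Write $L$ for its completed maximal unramified extension and $\cO$ for the ring of integers of $L$.
For $n\geq2$, let $G$ be the unramified group of unitary similitudes in $n$ variables, so that $G(L)=\GL_n(L)\times L^\times$.
Put $\mu=((0,\ldots,0,-1,-1),-1)$ and $b=(1,\vp^{-1})$.
We regard all varieties as perfect schemes.
The group $G(F)$ acts on $X_\mu(b)$ and on each of its Ekedahl-Oort strata $\pi(X_w(b))$ (see \S\ref{ADLV}).
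The index $w$ runs through
$$\SAdm(\mu)=\{w_{k,l}=\vp^\mu(s_{n-2}\cdots s_k)(s_{n-1}\cdots s_l)\mid 1\le k<l\le n\}.$$
As in \cite{Shimada}, $\SAdm(\mu)_{\DL}$ is the set of those $w_{k,l}$ whose $\sigma$-support is not the whole affine Dynkin diagram.
Their strata are non-empty unions of Deligne-Lusztig varieties.
The remaining $w_{k,l}$ with non-empty stratum form the set $\SAdm(\mu)_{\neq\DL}$.
The three theorems below are due to Shimada.

\begin{thm}[Theorem \ref{non-empty}]
\label{A}
The element $w_{k,l}$ lies in $\SAdm(\mu)_{\DL}$ exactly when $k=1$ or $l\le\frac{n+2}{2}$.
It lies in $\SAdm(\mu)_{\neq\DL}$ exactly when $3\le k<\frac{n+2}{2}<l\le n-1$ and either
\begin{enumerate}[(i)]
\item $k+l\le n+2$ and $k$ is odd, or
\item $k+l\geq n+3$ and $n-l$ is odd.
\end{enumerate}
\end{thm}

By an {\it iterated fibration of rank $m$} we mean a composite of $m$ Zariski-locally trivial $\A^1$-bundles.
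For $w_{k,l}\in\SAdm(\mu)_{\neq\DL}$, put
$$w'_{k,l}=\begin{cases}
w_{k-2,l}&(k+l\le n+2)\\
w_{k-1,l-1}&(k+l=n+3)\\
w_{k,l-2}&(k+l\geq n+4).
\end{cases}$$

\begin{thm}[Theorem \ref{main}]
\label{B}
For $w_{k,l}\in\SAdm(\mu)_{\neq\DL}$, there is a $G(F)$-equivariant Zariski-locally trivial $\A^1$-bundle $\pi(X_{w_{k,l}}(b))\to\pi(X_{w'_{k,l}}(b))$.
These bundles compose to an iterated fibration of rank $\frac{k-1}{2}$ over $\pi(X_{w_{1,l}}(b))$ in case (i), and of rank $k+\frac{l-n-3}{2}$ over $\pi(X_{w_{1,n-k+2}}(b))$ in case (ii).
\end{thm}

\begin{thm}[Theorem \ref{main}]
\label{C}
Every non-empty Ekedahl-Oort stratum has the form
$$\pi(X_{w_{k,l}}(b))=\bigsqcup_{g\in G(F)/G(F)\cap P_{k,l}}gY_{k,l},$$
where $P_{k,l}$ is an explicit standard parahoric subgroup and $Y_{k,l}$ is an irreducible component which is an iterated fibration over an explicit Deligne-Lusztig variety.
Together these pieces stratify $X_\mu(b)$.
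\end{thm}

We keep the geometric plan of \cite{Shimada}: each bundle comes from a Deligne-Lusztig reduction, at a suitable parahoric level, whose $\mathbb G_m$-part is empty.
Most of the work in \cite{Shimada} lies in carrying this plan out.
There, emptiness is deduced from the criterion of G\"ortz-He-Nie, Lim and Schremmer (\cite{GHN15}, \cite{Lim23}, \cite{Schremmer}) by constructing length positive elements in three cases.
The reduction is found by chains of conjugations in four cases, and the parahoric levels are determined by a further case analysis.

We replace all of these computations.
The relevant $w_{k,l}$ fall into chains $v_0,v_1,\ldots,v_{2d-1}$, one for each $1\le d<\frac n2$.
In these terms the case distinctions above disappear: the stratum of $v_r$ is empty for odd $r$, and it is an $\A^1$-bundle over that of $v_{r-2}$ for even $r\geq2$.
With $s=s_{n-1}$, the reduction always takes the form
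$$v_r\approx sv_{r-1}\approx sv_{r-2}\sigma(s).$$
The first equivalence consists of two cyclic shifts, whatever $n,k,l$ are.
The second one, the emptiness and the parahoric levels are all read off from one formula for $w_{k,l}\sigma$ as a permutation of $\Z$.
No non-emptiness criterion is needed.
Apart from standard facts on Bruhat cells, we quote only Proposition \ref{GH}, which collects general results also used in \cite{Shimada}.
The proof also gives a formula for the bundles in terms of lattices (Remark \ref{lattices}).
We do not revisit the results of \cite{Shimada} on closure relations and on Oort's conjecture.

Section \ref{preliminaries} fixes notation and proves the form of the reduction method that we need.
Section \ref{non-empty section} contains the combinatorics and the proof of Theorem \ref{A}.
Theorems \ref{B} and \ref{C} are deduced in \S\ref{geometric structure}.

\section{Preliminaries}
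\label{preliminaries}
\subsection{Notation}
Let $H$ be the antidiagonal $n\times n$ matrix with antidiagonal entries $1$.
We take for $G$ the similitude group of the hermitian form $H$ over the unramified quadratic extension of $\cO_F$.
If a bar denotes the Frobenius of $L/F$ applied to all entries, then the Frobenius of $G(L)$ is
$$\sigma(g,z)=(\bar z\,H\,{}^t\bar g^{-1}H,\ \bar z).$$
It preserves the subgroup $\GL_n(L)=\GL_n(L)\times\{1\}$, and $\sigma^2$ acts entrywise.

Extend the standard basis of $L^n$ to $(e_i)_{i\in\Z}$ by $e_{i+n}=\vp e_i$, and put $\Lambda_i=\sum_{j>i}\cO e_j$.
Let $K=G(\cO)$, and let $I\subset K$ be the Iwahori subgroup stabilizing every $\Lambda_i$.
An {\it affine permutation} is a bijection $w$ of $\Z$ with $w(i+n)=w(i)+n$.
It acts on $L^n$ by $we_i=e_{w(i)}$.
The Iwahori-Weyl group $\tW$ is the product of the group of affine permutations and a central factor $\Z=L^\times/\cO^\times$.
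On affine permutations we have
$$\sigma(w)=\rho w\rho,\qquad\text{where }\rho(i)=1-i.$$

For $i\in\Z/n$, the simple reflection $s_i$ exchanges $i$ and $i+1$ periodically.
Thus $\sigma(s_i)=s_{-i}$.
Put $\tS=\{s_0,\ldots,s_{n-1}\}$ and $S=\tS\setminus\{s_0\}$.
An {\it inversion} of $w$ is a pair $(i,j)$ with $i<j$ and $w(i)>w(j)$.
The length $\ell(w)$ counts the inversions up to translation by $n$ (cf.\ \cite[\S8.3]{BB05}).
A subset $J\subseteq\tS$ generates a subgroup $W_J$, and we write $W_0=W_S$ and $W_a=W_{\tS}$.
The set ${}^J\tW$ consists of the $w$ such that $\ell(uw)=\ell(u)+\ell(w)$ for all $u\in W_J$.
For $J\neq\tS$, the standard parahoric subgroup of type $J$ is $P_J=IW_JI$.
We put
$$\tW(J)=\{w\in{}^J\tW\mid w\sigma(J)w^{-1}=J\}.$$
For $w\in\SW$, the largest $J\subseteq S$ with $w\in\tW(J)$ is denoted by $S(w,\sigma)$.
If $u\in W_a$ and $\ell(\tau)=0$, then $\supp_\sigma(u\tau)$ is the smallest subset of $\tS$ that is stable under $s_i\mapsto\tau\sigma(s_i)\tau^{-1}$ and contains the letters of a reduced word for $u$.
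All intervals $[i,j]$ are intervals of integers.

\subsection{Affine Deligne-Lusztig Varieties}
\label{ADLV}
For $\beta\in G(L)$, $J\subsetneq\tS$ and $w\in\tW(J)$, put
\begin{align*}
X_\mu(\beta)&=\{xK\mid x^{-1}\beta\sigma(x)\in K\vp^\mu K\},\\
X_{J,w}(\beta)&=\{xP_J\mid x^{-1}\beta\sigma(x)\in P_JwP_{\sigma(J)}\},
\end{align*}
and $X_w(\beta)=X_{\emptyset,w}(\beta)$.
These are perfect schemes (see \cite{Zhu17}, \cite{BS17} for mixed characteristic) with an action of $\J_\beta=\{x\in G(L)\mid x^{-1}\beta\sigma(x)=\beta\}$.
Since $b$ is central, $\J_b=G(F)$.
Let $\pi\colon G(L)/I\to G(L)/K$ be the projection.
As $\mu$ is minuscule, $\SAdm(\mu)=\SW\cap W_0\vp^\mu W_0$.

The three statements below are \cite[Theorem 3.2.1, Theorem 4.1.2 (1) and Proposition 4.1.1]{GH15}; see also \cite[\S2.4]{GHN24}.
The irreducibility in (iii) is \cite{BR06}.

\begin{prop}
\label{GH}
\begin{enumerate}[(i)]
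\item $X_\mu(b)=\bigsqcup_{w\in\SAdm(\mu)}\pi(X_w(b))$.
\item For $w\in\SW$, the projection $X_{S(w,\sigma),w}(\beta)\to\pi(X_w(\beta))$ is an isomorphism.
\item Let $\ell(\tau)=0$ and $w\in\tW(J)\cap W_a\tau$.
Suppose that $\Sigma=\supp_\sigma(w)\cup J$ is not $\tS$.
Then $X_{J,w}(\tau)$ is the disjoint union of the open and closed subschemes $gY_J(w)$ for $g\in\J_\tau/\J_\tau\cap P_\Sigma$, where
$$Y_J(w)=X_{J,w}(\tau)\cap P_\Sigma/P_J.$$
This is a non-empty irreducible Deligne-Lusztig variety in $P_\Sigma/P_J$.
\end{enumerate}
\end{prop}

\subsection{Deligne-Lusztig Reduction Method}
For $R\subset\tS$, let $\approx_R$ be the equivalence relation on $\tW$ generated by the {\it cyclic shifts}
$$uv\approx_Rv\sigma(u)\qquad\text{for $u\in W_R$ with }\ell(uv)=\ell(v\sigma(u))=\ell(u)+\ell(v).$$
Let $J\subsetneq\tS$ be disjoint from $R$ and commute with $R$ elementwise.
The set $\tW(J)$ consists of the elements carrying the simple affine roots of $\sigma(J)$ onto those of $J$, and $W_R$ fixes the latter.
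Hence $W_R\tW(J)W_{\sigma(R)}=\tW(J)$.

The next proposition is the method of Deligne-Lusztig \cite[proof of Theorem 1.6]{DL76} and G\"ortz-He \cite[\S2.5]{GH10}.
Versions for partial flags appear in \cite{DM14} and \cite[\S2.3]{Shimada}.
We include the usual proof.

\begin{prop}
\label{DL}
Let $R,J$ be as above and let $w\in\tW(J)$.
\begin{enumerate}[(i)]
\item If $w\approx_Rw'$, then $X_{J,w}(b)$ and $X_{J,w'}(b)$ are $G(F)$-equivariantly isomorphic.
\item Let $s\in R$ satisfy $\ell(sw\sigma(s))=\ell(w)+2$ and $X_{J,w\sigma(s)}(b)=\emptyset$.
Then $X_{J,sw\sigma(s)}(b)$ is a $G(F)$-equivariant Zariski-locally trivial $\A^1$-bundle over $X_{J,w}(b)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Phi=b\sigma\colon G(L)/P_J\to G(L)/P_{\sigma(J)}$, an isomorphism of perfect ind-schemes.
For $x\in G(L)/P_{J'}$ and $y\in G(L)/P_{J''}$ with $J',J''\in\{J,\sigma(J)\}$, write $x\xrightarrow{v}y$ if $x^{-1}y\in P_{J'}vP_{J''}$.
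Every $v$ occurring below satisfies $W_{J'}v=vW_{J''}$ and is minimal in this coset, so $IvI/I\cong P_{J'}vP_{J''}/P_{J''}$.
Also, $G(L)\to G(L)/P_J$ has sections Zariski-locally.
So the usual factorization of Bruhat cells carries over: if $\ell(uv)=\ell(u)+\ell(v)$, then
\begin{equation}
\label{factor}
\{x\xrightarrow{u}y\xrightarrow{v}z\}\longrightarrow\{x\xrightarrow{uv}z\}\quad\text{is an isomorphism.}
\end{equation}

(i) For a cyclic shift, (\ref{factor}) identifies both $X_{J,uv}(b)$ and $X_{J,v\sigma(u)}(b)$ with the space of pairs $(x,y)$ such that $x\xrightarrow{u}y\xrightarrow{v}\Phi x\xrightarrow{\sigma(u)}\Phi y$.
Indeed, the first and last conditions are equivalent.

(ii) The relation $x\xrightarrow{s}y$ says that $x$ and $y$ are distinct points of one fiber of the $\mathbb P^1$-bundle $G(L)/P_J\to G(L)/P_{J\cup\{s\}}$.
So the pairs $x\xrightarrow{s}y$ with $y\xrightarrow{w}\Phi y$ form a Zariski-locally trivial $\A^1$-bundle over $X_{J,w}(b)$.
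By (\ref{factor}), the pairs $x\xrightarrow{s}y$ with $y\xrightarrow{w\sigma(s)}\Phi x$ form $X_{J,sw\sigma(s)}(b)$.
A pair of the first kind is of the second kind, as $\Phi y\xrightarrow{\sigma(s)}\Phi x$.
For a pair of the second kind, take $z$ with $y\xrightarrow{w}z\xrightarrow{\sigma(s)}\Phi x$.
If $z\neq\Phi y$, then $z\xrightarrow{\sigma(s)}\Phi y$ and $y\in X_{J,w\sigma(s)}(b)$, which is impossible.
Thus $z=\Phi y$, and the pair is of the first kind.
\end{proof}

\begin{rema}
In equal characteristic, the maps $x\mapsto y$ and the bundle in (ii) exist before perfection.
A morphism whose perfection is an isomorphism is a universal homeomorphism.
So our results hold for the reduced schemes up to universal homeomorphisms, which is how they are stated in \cite{Shimada}.
\end{rema}

\section{Non-Empty Ekedahl-Oort Strata}
\label{non-empty section}
\subsection{Setting}
\label{setting}
All $w_{k,l}$ have component $-1$ in the central factor $\Z$ of $\tW$, and we omit it.
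As an affine permutation, $w_{k,l}$ sends $k$ to $-1$, $l$ to $0$, and the rest of $[1,n]$ increasingly onto $[1,n-2]$.
Up to translation its inversions are
\begin{equation}
\label{inversions}
(i,k)\ \text{ for }1\le i<k,\qquad (i,l)\ \text{ for }1\le i<l,\ i\neq k.
\end{equation}
So $\ell(w_{k,l})=k+l-3$, and $\tau=w_{1,2}$ is the shift $i\mapsto i-2$.
Put
$$s=s_{-1},\qquad A_i=s_0s_1\cdots s_{i-1},\qquad C_i=s_{-1}s_0\cdots s_{i-2}\qquad(A_0=C_0=1).$$
Then $w_{k,l}=A_{l-2}C_{k-1}\tau$ is a reduced expression.
Since $\tau\sigma(s_i)\tau^{-1}=s_{-2-i}$, we get
\begin{equation}
\label{support}
\supp_\sigma(w_{k,l})=\begin{cases}
\{s_i\mid 1-l\le i\le l-3\}&(k\geq2)\\
\{s_i\mid 1-l\le i\le l-3\}\setminus\{s\}&(k=1).
\end{cases}
\end{equation}

We use the coordinates
$$a=k-1,\qquad c=n+1-l,\qquad d=\max(a,c).$$
Their range is $a\geq0$, $c\geq1$, $a+c\le n-1$.
So exactly one of $2a\geq n$, $2c\geq n$ and $2d<n$ holds.
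For fixed $d<\frac n2$, we list the pairs $(a,c)$ with maximum $d$ in the order
$$(0,d),\ (1,d),\ \ldots,\ (d,d),\ (d,d-1),\ \ldots,\ (d,1),$$
and call the corresponding elements $v_0,v_1,\ldots,v_{2d-1}$.
This is the {\it $d$-th chain}.
For $v_r$ we have
\begin{equation}
\label{r}
r=a+d-c\equiv\min(a,c)\pmod 2,\qquad \ell(v_r)=n-1-d+r.
\end{equation}

It is convenient to replace $w\in W_a\tau$ by the bijection $f=w\rho$ of $\Z$, and to put $\ell(f)=\ell(w)$.
For $u\in W_a$, the element $w\sigma(u)$ then becomes $fu$, so a cyclic shift reads $uf\approx_Rfu$.
The function $f(i)+i$ has period $n$, and for $w=w_{k,l}$ we have
\begin{equation}
\label{f}
f(c)=-n,\quad f(-a)=-1,\quad
f(i)=\begin{cases}
-1-i&(0<i<c)\\
-i&(c<i<n-a)\\
1-i&(n-a<i\le n).
\end{cases}
\end{equation}
Consequently, for $1\le i\le n-1$,
\begin{equation}
\label{table}
fs_if^{-1}=\begin{cases}
s_{n-2-i}&(0<i<c-1)\\
s_{n-1-i}&(c<i<n-a-1)\\
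s_{n-i}&(n-a<i<n)\\
s&(i=c=n-a-1).
\end{cases}
\end{equation}
For the remaining $i$, exactly one of $f(i)$ and $f(i+1)$ lies in $[1-n,0]$, so $fs_if^{-1}\notin S$.
To follow the orbit of $s$, put $t_j=s_{-j-1}$ for even $j\geq0$ and $t_j=s_j$ for odd $j\geq1$.
Then $t_0=s$, and (\ref{table}) gives
\begin{equation}
\label{t}
ft_jf^{-1}=t_{j+1}\qquad\text{for even $j\le a-2$ and for odd $j\le c-2$.}
\end{equation}

\subsection{Empty Strata}
The next lemma is a concrete case of the $P$-alcove obstruction of \cite{GHKR10} and \cite{GHN15}, which we prove directly.
For Siegel varieties, Muller \cite{Muller26} expresses the criterion of \cite{Schremmer} through similar signs on the cycles of a permutation; see also \cite{Shimada26}.

\begin{lemm}
\label{sign}
Let $w=w_{k,l}$ and $f=w\rho$.
Suppose that $\lambda\colon\Z/n\to\{0,\pm1\}$ satisfies
$$\lambda\circ f=-\lambda,\qquad\lambda(0)=-1,\qquad\lambda(-1)\le\min(0,\lambda(1),\ldots,\lambda(a)).$$
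Then $X_w(b)=\emptyset$.
\end{lemm}
\begin{proof}
We work in $\GL_n(L)$.
For $\emptyset\neq E\subseteq\Z/n$, let $e_E$ be the wedge product of the $e_i$ with $1\le i\le n$ and $i\in E$.
Call $E$ {\it closed} for an affine permutation $y$ if $i\in E$ implies $j\in E$ for every inversion $(i,j)$ of $y$.
In that case
\begin{equation}
\label{cone}
yIe_E\subseteq Iye_E.
\end{equation}
Indeed, by column reduction every element of $Ie_E$ is a unit times $ue_E$, where $u$ fixes the $e_j$ with $j\notin E$ and $ue_i\in e_i+\sum_{j>i,\,j\notin E}\cO e_j$ for $i\in E$.
None of these pairs $(i,j)$ is an inversion of $y$, so $yuy^{-1}\in I$.

Take $E=\lambda^{-1}(-1)$.
It is stable under $f^2=w\sigma(w)$, so we may put $E'=\sigma(w)E=w^{-1}E$.
By (\ref{inversions}) and the hypothesis, $\lambda(w(j))\le\lambda(w(i))$ for every inversion $(i,j)$ of $w$.
Hence $E'$ is closed for $w$.
The inversions of $\sigma(w)$ are the corresponding pairs $(\rho(j),\rho(i))$, and $\lambda\circ\rho=-\lambda\circ w$.
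Hence $E$ is closed for $\sigma(w)$.
The same identity shows that $1,2\notin E'$.
As $\sigma(w)$ and $w$ map $[1,n]$ onto $[3,n+2]$ and $[-1,n-2]$ respectively, we obtain
$$\sigma(w)e_E=\pm e_{E'},\qquad we_{E'}=\pm\vp^{-\delta}e_E,\qquad\delta=|E\cap\{-1,0\}|\geq1.$$

Let $\gamma\in IwI$ and $\gamma_m=\gamma\sigma(\gamma)\cdots\sigma^{2m-1}(\gamma)\in(IwI\sigma(w)I)^m$.
By (\ref{cone}), $\gamma_me_E\in\vp^{-m\delta}Ie_E$, so the sequence $(\gamma_m)$ is unbounded.
If $X_w(b)$ had a point $(g,z)I$, we could take $\gamma=\bar zg^{-1}\sigma(g)$.
Then $\gamma_m\in\cO^\times g^{-1}\sigma^{2m}(g)$ would be bounded, because $\sigma^2$ acts entrywise.
\end{proof}

\begin{coro}
\label{empty}
If $2a\geq n$, or if $w_{k,l}=v_r$ with $r$ odd, then $X_{w_{k,l}}(b)=\emptyset$.
\end{coro}
\begin{proof}
Suppose that $2a\geq n$.
For $1\le i\le n$, let $\lambda(i)$ be the sign of $n+1-2i$, so that $\lambda\circ\rho=-\lambda$.
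The element $w_{k,l}$ fixes $1,\ldots,a$, and $\lambda=-1$ on all other classes, including $0$ and $-1$.
So $\lambda\circ w_{k,l}=\lambda$, and Lemma \ref{sign} applies.

Now suppose that $2d<n$ and that $\min(a,c)$ is odd.
By (\ref{f}), the $f$-orbit of $0$ begins with
\begin{align*}
&0,\ 1,\ -2,\ 3,\ \ldots,\ c&&(c\le a),\\
&0,\ 1,\ -2,\ 3,\ \ldots,\ a,\ -(a+1),\ a+1,\ \ldots,\ -c,\ c&&(a<c),
\end{align*}
and then closes up modulo $n$.
These terms are alternately non-positive and positive, and $-1$ is not among them.
They lie in $[-d,d]$, which injects into $\Z/n$.
Let $\lambda$ be $1$ on the positive terms, $-1$ on the other terms, and $0$ off the orbit.
Then $\lambda(-1)=0$ and $\lambda\geq0$ on $[1,d]$, so Lemma \ref{sign} applies.
\end{proof}

\subsection{Computation in the Affine Weyl Group}
Fix $1\le d<\frac n2$ and put $f_r=v_r\rho$.
Let $R=\{s_{-d},\ldots,s_{d-1}\}$, so that $W_R$ is the symmetric group of $[-d,d]$.
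We abbreviate $\approx_R$ to $\approx$.

\begin{lemm}
\label{shift}
For $1\le r\le2d-1$, we have $v_r\approx sv_{r-1}$.
\end{lemm}
\begin{proof}
Let $(a,c)$ belong to $v_r$, so $a\geq1$.
The involution $\theta=\tau\rho$ commutes with $s$.
Put $B_i=\theta A_i\theta=s_{-2}s_{-3}\cdots s_{-i-1}$.
We have $f_r=A_{n-1-c}\,sA_{a-1}\theta$ and $f_{r-1}=A_jC_i\theta$, where
$$(i,j)=\begin{cases}(a-1,\ n-1-c)&(a\le c)\\(a,\ n-2-c)&(a>c).\end{cases}$$
Note that $i\le j\le n-2$ and $i+j+1=\ell(v_r)$.
We need two identities:
$$B_{a-1}A_{n-1-c}=A_jB_i,\qquad A_isA_j=sA_jC_i.$$
The first takes place in the symmetric group of $[0,n-1]$.
If $a\le c$, the two factors move disjoint sets and commute.
If $a>c$, both sides send $n-1-c$ to $0$ and $n-1-a$ to $n-1$, and are increasing elsewhere.
In both cases this permutation has $i+j$ inversions.
The second identity holds because $sA_j=C_{j+1}$ conjugates $s_p$ to $s_{p+1}$ for $-1\le p\le j-2$.
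Now
\begin{align*}
f_r=(A_{n-1-c}\,s\theta)B_{a-1}&\approx B_{a-1}(A_{n-1-c}\,s\theta)=A_jB_is\theta=(A_j\theta)(A_is)\\
&\approx(A_is)(A_j\theta)=sf_{r-1}.
\end{align*}
These are cyclic shifts.
Indeed, $B_{a-1}$ and $A_is$ lie in $W_R$ because $i\le a\le d$.
Each word has $i+j+1$ simple reflections, and it is reduced because $s$ does not occur in $A_jB_i$ and $v_{r-1}\in\SW$.
\end{proof}

\begin{lemm}
\label{slide}
For even $r$ with $0\le r\le2d-2$, we have $v_r\sigma(s)\approx v_{r+1}$ and $sv_r\sigma(s)\approx sv_{r+1}$.
\end{lemm}
\begin{proof}
Let $v_r=w_{k,l}$.
If $a<c$, then $a$ is even and $v_{r+1}=v_rs_k$; put $h=a$.
If $a\geq c$, then $c$ is even and $v_{r+1}=v_rs_l$; put $h=c-1$.
In both cases $f_{r+1}=f_rt_h$, and $f_rt_j=t_{j+1}f_r$ for $0\le j<h$ by (\ref{t}).
Since $h<d$, the reflections $t_0=s,t_1,\ldots,t_h$ have distinct odd indices in $[-d,d-1]$.
So they are distinct commuting elements of $R\cap S$.
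For $\epsilon\in\{1,s\}$ and $0\le j<h$, we therefore have
$$\epsilon f_rt_j=t_{j+1}\epsilon f_r\approx\epsilon f_rt_{j+1}.$$
To justify the shift, note that each $\epsilon f_rt_j$ with $0\le j\le h$ equals $t_{j+1}\epsilon f_r$ (if $j<h$) or $\epsilon f_{r+1}$ (if $j=h$).
So it has length $\ell(\epsilon f_r)+1$, because $v_r,v_{r+1}\in\SW$.
Passing from $j=0$ to $j=h$ gives $\epsilon f_rs\approx\epsilon f_{r+1}$.
\end{proof}

Together, the two lemmas give
\begin{equation}
\label{reduction}
v_r\approx sv_{r-2}\sigma(s),\qquad v_{r-1}\approx v_{r-2}\sigma(s)\qquad(r\geq2\text{ even}).
\end{equation}

\begin{theo}
\label{non-empty}
The set $\SAdm(\mu)_{\DL}$ consists of the $w_{k,l}$ with $2c\geq n$ and the initial terms $v_0$ of the chains.
The set $\SAdm(\mu)_{\neq\DL}$ consists of the terms $v_r$ with $r\geq2$ even.
For such $r$, $X_{v_r}(b)$ is a $G(F)$-equivariant Zariski-locally trivial $\A^1$-bundle over $X_{v_{r-2}}(b)$.
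In particular, Theorem \ref{A} holds.
\end{theo}
\begin{proof}
By (\ref{support}), $\supp_\sigma(w_{k,l})\neq\tS$ if and only if $k=1$ or $l\le\frac{n+2}{2}$, that is, $a=0$ or $2c\geq n$.
Let $\tau_1\in\GL_n(L)$ be the shift $i\mapsto i+1$.
Then $\tau_1^{-1}b\sigma(\tau_1)=\tau$, so $X_w(b)=\tau_1X_w(\tau)$.
Hence these strata are non-empty by Proposition \ref{GH} (iii) with $J=\emptyset$.

By Corollary \ref{empty}, only the $v_r$ with $r\geq2$ even remain.
By the same corollary, (\ref{reduction}) and Proposition \ref{DL} (i), we have $X_{v_{r-2}\sigma(s)}(b)=\emptyset$ and $X_{v_r}(b)\cong X_{sv_{r-2}\sigma(s)}(b)$.
Moreover $\ell(sv_{r-2}\sigma(s))=\ell(v_r)=\ell(v_{r-2})+2$.
So Proposition \ref{DL} (ii) gives the bundle, and $X_{v_r}(b)\neq\emptyset$ by induction on $r$.

By (\ref{r}), these $v_r$ are the elements with $2\le a,c<\frac n2$ and $\min(a,c)$ even.
Since $a\le c$ means $k+l\le n+2$, this is the condition in Theorem \ref{A}.
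\end{proof}

\begin{exam}
For $n=13$ and $d=5$, the chain is
$$w_{1,9},\ w_{2,9},\ w_{3,9},\ w_{4,9},\ w_{5,9},\ w_{6,9},\ w_{6,10},\ w_{6,11},\ w_{6,12},\ w_{6,13}.$$
Its even terms give the tower $w_{6,12}\to w_{6,10}\to w_{5,9}\to w_{3,9}\to w_{1,9}$, in which all three forms of $w'_{k,l}$ occur.
\end{exam}

\section{Geometric Structure of the Strata}
\label{geometric structure}
To pass from $X_w(b)$ to $\pi(X_w(b))$, we compute $S(w,\sigma)$.

\begin{lemm}
\label{level}
If $2d<n$, then $S(w_{k,l},\sigma)$ equals $J_d=\{s_i\mid d<i<n-1-d\}$.
If $2c\geq n$, then $S(w_{k,l},\sigma)$ consists of the $s_i$ with $l-1\le i\le n-l-1$, together with $t_0,\ldots,t_{k-1}$ when $k$ is odd and $l=k+1$.
\end{lemm}
\begin{proof}
In both cases $2a<n$.
The set $S(w_{k,l},\sigma)$ is the union of the cycles of the partially defined map (\ref{table}) on $S$.
The first three lines of (\ref{table}) define a decreasing function of $i$, so a cycle using only these lines has length at most $2$.
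The sum of an index and its image determines the line, so such a cycle stays within one line.
The three lines thus contribute the ranges
$$n-c\le i\le c-2,\qquad d<i<n-1-d,\qquad n-a<i<a.$$
The first is $[l-1,n-l-1]$ and is empty if $2d<n$.
The second is empty if $2c\geq n$, and the third is empty in both cases.

A cycle using the last line contains $t_0=s$ and requires $a+c=n-1$, that is, $l=k+1$.
Then $a\le c$, and we follow $t_0$ by (\ref{t}).
If $a$ is odd, we reach $t_{a-1}=s_{n-a}$.
If $a=c$ is even, we reach $t_{c-1}=s_{c-1}$.
The map is undefined at both.
If $a<c$ is even, which forces $2c\geq n$, we reach $t_a=s_c$ and the cycle closes.
\end{proof}

For each non-empty stratum, let $P_{k,l}$ be the standard parahoric subgroup of type
$$\begin{cases}
\tS\setminus\{s_{l-1},s_{n-l+1}\}&(l\le\frac{n+2}{2},\text{ and $k\geq2$ or $l=2$})\\
\tS\setminus\{s_0,s_{l-1},s_{n-l+1}\}&(3\le l\le\frac{n+2}{2}\text{ and }k=1)\\
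S&(l>\frac{n+2}{2}).
\end{cases}$$
For $w=w_{k,l}\in\SAdm(\mu)_{\DL}$, let $Y_{k,l}\subseteq\pi(X_w(b))$ be the image of $\tau_1Y_{S(w,\sigma)}(w)$.

\begin{theo}
\label{main}
\begin{enumerate}[(i)]
\item For $w_{k,l}\in\SAdm(\mu)_{\DL}$, $Y_{k,l}$ is isomorphic to the Deligne-Lusztig variety $Y_{S(w_{k,l},\sigma)}(w_{k,l})$.
\item Let $w_{k,l}=v_r\in\SAdm(\mu)_{\neq\DL}$ lie in the $d$-th chain.
There is a $G(F)$-equivariant Zariski-locally trivial $\A^1$-bundle $\pi(X_{v_r}(b))\to\pi(X_{v_{r-2}}(b))$.
Let $Y_{k,l}$ be the inverse image of $Y_{1,n+1-d}$ under the composite $\pi(X_{v_r}(b))\to\pi(X_{v_0}(b))$.
Then $Y_{k,l}\to Y_{1,n+1-d}$ is a $G(\cO_F)$-equivariant iterated fibration of rank $\frac r2$.
\item In both cases $Y_{k,l}$ is an irreducible component of $\pi(X_{w_{k,l}}(b))$, and
$$\pi(X_{w_{k,l}}(b))=\bigsqcup_{g\in G(F)/G(F)\cap P_{k,l}}gY_{k,l}.$$
\end{enumerate}
In particular, Theorems \ref{B} and \ref{C} hold.
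\end{theo}
\begin{proof}
Let $w=w_{k,l}\in\SAdm(\mu)_{\DL}$ and $\Sigma=\supp_\sigma(w)\cup S(w,\sigma)$.
Since $\tau_1s_i\tau_1^{-1}=s_{i+1}$, formula (\ref{support}) and Lemma \ref{level} show that $\Sigma\neq\tS$ and $\tau_1P_\Sigma\tau_1^{-1}=P_{k,l}$.
We also have $\tau_1\J_\tau\tau_1^{-1}=G(F)$.
So (i) and (iii) for $w$ follow from Proposition \ref{GH} (ii) and (iii), translated by $\tau_1$.

By Lemma \ref{level} and Proposition \ref{GH} (ii), every term $v$ of the $d$-th chain lies in $\tW(J_d)$ and satisfies $\pi(X_v(b))\cong X_{J_d,v}(b)$.
The sets $J_d$ and $R$ are disjoint and commute, as they permute the disjoint subsets $[d+1,n-d-1]$ and $[-d,d]$ of $\Z/n$.
So Proposition \ref{DL} applies with $J=J_d$.
By (\ref{reduction}) and Corollary \ref{empty}, its first part gives
$$\pi(X_{v_r}(b))\cong X_{J_d,sv_{r-2}\sigma(s)}(b),\qquad X_{J_d,v_{r-2}\sigma(s)}(b)\cong\pi(X_{v_{r-1}}(b))=\emptyset.$$
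Its second part then gives the bundle.
Since $v_0=w_{1,n+1-d}$ and $P_{1,n+1-d}=P_{k,l}=K$, the rest of (ii) and (iii) follows by pulling back the decomposition of $\pi(X_{v_0}(b))$.
The pieces remain open, closed and irreducible under this pullback.

Finally, the definition of the chain gives $v_{r-2}=w'_{k,l}$, the three cases being $r\le d$, $r=d+1$ and $r\geq d+2$.
If $k+l\le n+2$, then $v_0=w_{1,l}$ and $r=k-1$.
Otherwise $v_0=w_{1,n-k+2}$ and $r=2k+l-n-3$.
This is Theorem \ref{B}, and Theorem \ref{C} follows with Proposition \ref{GH} (i).
\end{proof}

\begin{rema}
\label{lattices}
The bundle in Theorem \ref{main} (ii) can be written down.
To $x=(g,z)$ attach the lattices $M_i(x)=g\Lambda_i$, and for a lattice $M$ put
$$M^\vee=\{v\in L^n\mid{}^t\bar mHv\in z\cO\text{ for all }m\in M\}.$$
Then $M_i(b\sigma(x))=M_{-i}(x)^\vee$.
For a fixed valuation of $z$, the points of $X_\mu(b)$ are thus the lattices $M=M_0(x)$ with $\vp M^\vee\subset M\subset M^\vee$ and $\dim M^\vee/M=2$.
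Let $M$ lie in the stratum of $v_{r-2}$.
The fiber over $M$ in Proposition \ref{DL} (ii) is the projective line of lattices $M\subsetneq N\subsetneq M^\vee$ with one point removed, where $N=M_{-1}(x)$.
The corresponding point in the stratum of $v_r$ is
$$N\cap N^\vee.$$
Indeed, the shifts in Lemma \ref{slide} do not move $M_{-1}$.
The shift by $A_is$ in Lemma \ref{shift} replaces $x$ by the point $y$ with $x\xrightarrow{A_is}y\xrightarrow{A_j\tau}b\sigma(x)$.
Hence $M_0(y)\subset N$ and $M_{-1}(y)=N^\vee\neq N$, so $M_0(y)=N\cap N^\vee$.
The remaining shift by $B_{a-1}$ does not move $M_0$.
\end{rema}

\end{document}
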